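\documentclass[12pt,a4paper]{article}

\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\dimo}{\noindent \emph{Proof. }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Finiteness of the G-degree \\ via a single regular embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casali, Cristofori, Dartois and Grasselli proved that only finitely many $(d+1)$-colored graphs with connected $d$-residues have a given {\it Gurau degree} (or {\it G-degree}), and hence that the G-degree of closed PL $d$-manifolds is finite-to-one. We give a simpler proof, which uses neither the combinatorial formula for the G-degree nor the identity relating it to the G-degrees of the residues. If the graph has $2p$ vertices, a pair of colors with the fewest bicolored cycles singles out one regular embedding, and one chain of inequalities shows that its genus is at least $(p-1)/d$. The argument covers bipartite and non-bipartite graphs in every dimension $d\ge 2$.

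As a complement, we show that the genera of three fixed regular embeddings suffice to bound the order of the graph, whatever the dimension.
\end{abstract}

\noindent {\bf Keywords}: crystallization; regular embedding; Gurau degree; tensor models

\smallskip
\noindent {\bf 2020 Mathematics Subject Classification}: 57Q15 - 57M15 - 05C10.

\section{Introduction}

Colored tensor models approach quantum gravity through sums over edge-colored graphs, each of which encodes a triangulated $d$-dimensional space. Such a graph has $d!/2$ natural embeddings into surfaces, called {\it regular embeddings} or {\it jackets}. The sum of their genera, the {\it G-degree} $\omega_G$, decides to which term of the $1/N$ expansion the graph contributes. The same graphs are the basic objects of {\it crystallization theory} \cite{FGG}, where they serve to represent PL manifolds, and so one is led to ask how many manifolds can occur in a given term.

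The answer is the main general result of Casali, Cristofori, Dartois and Grasselli \cite[Theorem 14]{CCDG}. Call a colored graph a {\it core graph} if it stays connected when all edges of any one color are deleted. Then, in each dimension, only finitely many core graphs have a given G-degree, and consequently the same is true of closed PL manifolds.

\medskip

The proof in \cite{CCDG} rests on the identity
\begin{equation}\label{old}
\omega_G(\Gamma)=\frac{(d-1)!}{2}\Big(p+d-\sum_{i=0}^d g_{\hat\imath}\Big)+\sum_{i=0}^d\omega_G(\Gamma_{\hat\imath}),
\end{equation}
whose notation is recalled in Section \ref{sec:graphs}. For bipartite graphs, this identity and the resulting bound on core graphs are due to Gurau \cite[Lemma 1 and formula (18)]{Gurau}; see also Gurau and Ryan \cite[Lemma 4.2]{GR}. To obtain \eqref{old}, one sums Euler's formula over all regular embeddings, so as to express the G-degree by means of the total number of bicolored cycles. One then applies this expression, one dimension lower, to every $d$-residue, and compares the results by double counting. The extension to singular manifolds in \cite{CCG} relies on \eqref{old} as well. A finer description of the bipartite graphs of fixed degree, requiring a much longer structural analysis, is given by Gurau and Schaeffer \cite{GS}.

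\medskip

In the present paper these computations are replaced by an extremal choice. We regard a cyclic permutation of the colors as a tour, whose length measures the genus of the associated embedding. A suitable color, inserted at a suitable place into a tour of the other $d$ colors, lengthens it by a factor of at least $1+1/d$. For a core graph of order $2p$ this produces an embedding of genus at least $(p-1)/d$ (Proposition \ref{key}), and the finiteness theorem follows (Theorem \ref{finiteness}). Only two surfaces are involved, and the only property of the G-degree needed for the bound is that it is no smaller than each of its summands.

Like the earlier proof, ours uses the non-negativity of the genus of a residue, and passes from graphs to manifolds by the dipole moves of Ferri and Gagliardi \cite{FG}. The idea of comparing a regular embedding with the one it induces on a residue is also classical: see Chiavacci and Pareschi \cite[Lemma 4.1]{CP} and \cite[Section III]{Gurau}. What is new, to our knowledge, is that one well-chosen comparison is enough.

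\medskip

Section \ref{sec:graphs} fixes the definitions and Section \ref{sec:finiteness} contains the whole proof. Section \ref{sec:further} is not needed for the theorem: it recovers the numerical bound given by \eqref{old} (Proposition \ref{mean}) and shows that three fixed embeddings control the order of a core graph (Proposition \ref{three}).

\section{Colored graphs and regular embeddings}\label{sec:graphs}

Throughout the paper $d\ge 2$ is fixed and $\Delta_d=\{0,\ldots,d\}$. Manifolds are closed, connected and PL, and are considered up to PL homeomorphism. Graphs are considered up to color-preserving isomorphism.

\subsection{Colored graphs and PL manifolds}

\begin{defn}
{\rm A {\it $(d+1)$-colored graph} is a finite connected multigraph $\Gamma$ without loops, whose edges are colored by $\Delta_d$ so that every vertex meets exactly one edge of each color.}
\end{defn}

The edges of each color form a perfect matching, so $\Gamma$ has even order $2p$. For $r\ne s$, the edges colored $r$ or $s$ form disjoint cycles, the {\it $\{r,s\}$-cycles}, whose number is denoted by $g_{rs}$. Deleting the $i$-colored edges leaves a graph $\Gamma_{\hat\imath}$ on the same vertices. Its components are called {\it $d$-residues}, and their number is denoted by $g_{\hat\imath}$. Thus $\Gamma$ is a {\it core graph} if $g_{\hat\imath}=1$ for all $i\in\Delta_d$.

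Take one copy of the $d$-simplex with vertex set $\Delta_d$ for each vertex of $\Gamma$. For each edge, of color $i$ say, glue the two corresponding copies by the identity along their facets opposite to $i$. If the resulting polyhedron is a manifold $M^d$, then $\Gamma$ is called a {\it GEM} of $M^d$. Every manifold has a GEM, namely the dual graph of the barycentric subdivision of a triangulation.

A {\it $1$-dipole} of color $c$ is a $c$-colored edge whose endpoints $u,v$ lie in different components of $\Gamma_{\hat c}$. To {\it eliminate} it, delete $u$ and $v$ and, for each $i\ne c$, join their former $i$-neighbors by an $i$-colored edge. We quote the following standard fact.

\begin{prop}[Ferri--Gagliardi \cite{FG}]\label{dipole}
Eliminating a $1$-dipole from a GEM of a manifold $M^d$ yields a GEM of $M^d$.
\end{prop}

\subsection{Regular embeddings and G-degree}

Let $\Gamma$ be a connected colored graph of order $2p$ with $n\ge 2$ colors, and let $\varepsilon=(\varepsilon_0,\ldots,\varepsilon_{n-1})$ be a cyclic permutation of its colors. For each $j\in\mathbb Z_n$, attach a disk along every $\{\varepsilon_j,\varepsilon_{j+1}\}$-cycle. Each edge lies on two disks, and the disks around each vertex close up in a single cycle. Hence we obtain a closed connected surface containing $\Gamma$: this is the {\it regular embedding} associated with $\varepsilon$ (Gagliardi \cite{Gagliardi}). Its Euler characteristic is at most $2$, and is written as $2-2\rho_\varepsilon(\Gamma)$. We call $\rho_\varepsilon(\Gamma)\ge 0$ the {\it genus} of the embedding.\footnote{For a non-orientable surface this is half the number of cross-caps. Orientability plays no r\^ole in what follows.}

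It is convenient to define the {\it length} of a pair of colors, and of a cyclic permutation, by\footnote{In the bipartite case each color is a bijection between the two classes of vertices, and $\ell_{rs}$ is the well-known Cayley distance between two such bijections. No metric property will be used.}
$$\ell_{rs}=p-g_{rs},\qquad\qquad L(\varepsilon)=\sum_{j\in\mathbb Z_n}\ell_{\varepsilon_j\varepsilon_{j+1}}.$$
The surface has $2p$ vertices, $np$ edges and $\sum_j g_{\varepsilon_j\varepsilon_{j+1}}$ faces, so its Euler characteristic is $2p-L(\varepsilon)$. In other words,
\begin{equation}\label{euler}
L(\varepsilon)\ =\ 2(p-1)+2\rho_\varepsilon(\Gamma)\ \ge\ 2(p-1).
\end{equation}

\begin{defn}
{\rm The {\it G-degree} of a $(d+1)$-colored graph $\Gamma$ is $\omega_G(\Gamma)=\sum_\varepsilon\rho_\varepsilon(\Gamma)$, where $\varepsilon$ runs over the $d!/2$ cyclic permutations of $\Delta_d$ up to inversion. The {\it G-degree} $\mathcal D_G(M^d)$ of a manifold is the least G-degree of its GEMs.}
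\end{defn}

The filtration induced by $\mathcal D_G$ on the set $\mathcal M_d$ of all $d$-manifolds consists of the subsets
$$\mathcal M_{d,S}=\{M^d\in\mathcal M_d \mid \mathcal D_G(M^d)\le S\}.$$

\section{Finiteness of G-degree}\label{sec:finiteness}

\begin{prop}\label{key}
If $\Gamma$ is a $(d+1)$-colored core graph of order $2p$, then $\rho_\varepsilon(\Gamma)\ge (p-1)/d$ for some cyclic permutation $\varepsilon$ of $\Delta_d$.
\end{prop}

\dimo
Choose two colors $r,s$ with $\ell_{rs}$ as large as possible, and let $t$ be any third color. Exchanging the names of $r$ and $s$ if necessary, we may assume $\ell_{tr}\ge\ell_{ts}$. Let $\eta=(t,s,\ldots)$ be a cyclic permutation of $\Delta_d-\{r\}$, and let $\varepsilon=(t,r,s,\ldots)$ be obtained from it by inserting $r$. Since $\Gamma_{\hat r}$ is connected, \eqref{euler} applies to it and gives $L(\eta)\ge 2(p-1)$. Moreover, $L(\eta)$ is a sum of $d$ terms, none larger than $\ell_{rs}$. Hence, by \eqref{euler} for $\Gamma$,
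$$2\rho_\varepsilon(\Gamma)\ \ge\ L(\varepsilon)-L(\eta)\ =\ \ell_{tr}+\ell_{rs}-\ell_{ts}\ \ge\ \ell_{rs}\ \ge\ \frac{L(\eta)}{d}\ \ge\ \frac{2(p-1)}{d}.$$
\qed

We can now prove \cite[Theorem 14]{CCDG}.

\begin{thm}\label{finiteness}
Let $S$ be a non-negative integer. Then:
\begin{itemize}
\item[(a)] there are only finitely many $(d+1)$-colored core graphs $\Gamma$ with $\omega_G(\Gamma)\le S$;
\item[(b)] the set $\mathcal M_{d,S}$ is finite; thus the G-degree is finite-to-one on $\mathcal M_d$.
\end{itemize}
\end{thm}

\dimo
(a) Every $\rho_\varepsilon(\Gamma)$ is at most $\omega_G(\Gamma)$, so Proposition \ref{key} gives $p\le 1+dS$. There are finitely many $(d+1)$-colored graphs of each order.

\smallskip

(b) This is the usual reduction by dipoles. Given $M^d\in\mathcal M_{d,S}$, let $\Gamma$ have least order among the GEMs of $M^d$ with G-degree at most $S$. Since $\Gamma$ determines $M^d$, by (a) it suffices to show that $\Gamma$ is a core graph.

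Suppose that some $\Gamma_{\hat c}$ is disconnected. As $\Gamma$ is connected, it contains a $1$-dipole of color $c$, with endpoints $u,v$ say. By Proposition \ref{dipole}, its elimination yields a GEM of $M^d$ of order $2(p-1)$. For distinct $i,j\ne c$, the two $\{i,j\}$-cycles through $u$ and $v$ merge into one, so $\ell_{ij}$ is unchanged. The $\{c,i\}$-cycle through $u$ and $v$ is merely shortened, so $\ell_{ci}$ drops by $1$. Therefore each $L(\varepsilon)$ drops by $2$ and, by \eqref{euler}, each $\rho_\varepsilon$ is unchanged. The smaller GEM thus has the same G-degree, against the choice of $\Gamma$.
\qed

\begin{rem}\label{sharp}
{\rm The constant $1/d$ in Proposition \ref{key} is optimal, as is shown by a familiar graph of crystallization theory (compare \cite{GV}). Take vertices $x_j,y_j$ with $j\in\mathbb Z_{d+1}$, and give color $c$ to the edges $x_{c-1}x_c$ and $y_{c-1}y_c$ and to an edge $x_jy_j$ for each $j\ne c-1,c$. This is a core graph with $p=d+1$. Apart from cycles of length two, any two colors form either one hexagon or two squares. Hence $\ell_{rs}=2$ for all $r\ne s$, and \eqref{euler} gives $\rho_\varepsilon=1=(p-1)/d$ for every $\varepsilon$.}
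\end{rem}

\section{Further bounds on the order}\label{sec:further}

The estimate $p\le 1+dS$ used above is weaker than the estimate $p\le 1+2S/(d-1)!$ which occurs in the proof given in \cite{CCDG}. The latter is recovered by using the mean length of a pair of colors in place of the largest one. This amounts to Gurau's double counting \cite{Gurau}, written in the present notation.

\begin{prop}\label{mean}
Every $(d+1)$-colored graph $\Gamma$ of order $2p$ satisfies
$$p+d-\sum_{i\in\Delta_d}g_{\hat\imath}\ \le\ \frac{2\,\omega_G(\Gamma)}{(d-1)!}.$$
\end{prop}

\dimo
Let $\bar\ell$, $\bar g$ and $\bar\rho=2\omega_G(\Gamma)/d!$ be the mean values of the numbers $\ell_{rs}$, $g_{\hat\imath}$ and $\rho_\varepsilon(\Gamma)$. Adding \eqref{euler} over the components of $\Gamma_{\hat\imath}$ gives $L(\eta)\ge 2(p-g_{\hat\imath})$ for each cyclic permutation $\eta$ of $\Delta_d-\{i\}$. Average this over all $i$ and $\eta$, and average \eqref{euler} for $\Gamma$ over all $\varepsilon$. In both cases all pairs of colors occur equally often, so
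$$d\,\bar\ell\ \ge\ 2(p-\bar g),\qquad\qquad (d+1)\,\bar\ell\ =\ 2(p-1)+2\bar\rho.$$
Eliminating $\bar\ell$, we get $d\bar\rho\ge p+d-(d+1)\bar g$, which is the claim.
\qed

The embedding found in Proposition \ref{key} depends on the graph. If the embeddings have to be fixed in advance, three of them are enough. For $d\ge 3$, set
$$\alpha=(0,1,2,\ldots,d),\qquad \beta=(0,2,4,\ldots,5,3,1),\qquad \gamma=(d,1,2,\ldots,d-1,0),$$
where $\beta$ lists the even colors in increasing order and then the odd ones in decreasing order.

\begin{prop}\label{three}
If $\Gamma$ is a $(d+1)$-colored core graph of order $2p$, with $d\ge 3$, then
$$p-1\ \le\ (d-2)\,\rho_\alpha(\Gamma)+\rho_\beta(\Gamma)+\rho_\gamma(\Gamma).$$
Hence both parts of Theorem \ref{finiteness} remain true if $\omega_G$ is replaced, also in the definition of $\mathcal D_G$, by $\rho_\alpha+\rho_\beta+\rho_\gamma$.
\end{prop}

\dimo
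Regard the colors as elements of $\mathbb Z_{d+1}$. Deleting $j$ from $\alpha$ and applying \eqref{euler} to $\Gamma_{\hat\jmath}$, we obtain $L(\alpha)-\ell_{j-1,j}-\ell_{j,j+1}+\ell_{j-1,j+1}\ge 2(p-1)$. The sum over $j$ is
$$(d-1)L(\alpha)+\sum_{j\in\mathbb Z_{d+1}}\ell_{j-1,j+1}\ \ge\ 2(d+1)(p-1).$$
The consecutive pairs of $\beta$ are $\{0,1\}$, $\{d-1,d\}$ and $\{j-1,j+1\}$ for $1\le j\le d-1$. Those of $\gamma$ are $\{d,1\}$, $\{d-1,0\}$, $\{d,0\}$ and $\{j,j+1\}$ for $1\le j\le d-2$. Thus $L(\beta)+L(\gamma)=L(\alpha)+\sum_j\ell_{j-1,j+1}$, and so
$$(d-2)L(\alpha)+L(\beta)+L(\gamma)\ \ge\ 2(d+1)(p-1).$$
By \eqref{euler}, this is the stated inequality. The last assertion follows as in Theorem \ref{finiteness}, since eliminating a $1$-dipole preserves each $\rho_\varepsilon$ separately.
\qed

\begin{rem}
{\rm By means of Hamiltonian decompositions of complete graphs, Casali and Grasselli \cite{CG} express the G-degree through $d/2$ genera when $d$ is even, and through $d$ genera when $d$ is odd. Proposition \ref{three} only bounds the order, but the number of embeddings it requires does not grow with $d$.}
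\end{rem}

\section{Conclusion and research trends}

The finiteness of the G-degree does not depend on its exact combinatorial expression: a large core graph always has a regular embedding of large genus, which can be read off from the numbers $g_{rs}$. Proposition \ref{three} suggests a further question. Which sets of cyclic permutations of $\Delta_d$ have the property that bounding the corresponding genera leaves only finitely many core graphs? The analogous question for manifolds includes, as the case of a single permutation, the finiteness problem for the regular genus mentioned in \cite[Section 4]{CCDG}, which our argument does not address.

\end{document}
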